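\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Complex particle weights and efficient flow analysis with an imperfect detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how precisely flow correlators can be estimated at finite multiplicity when the detector's acceptance $g(\phi)$ is not uniform.
The weighted maximum likelihood estimator (MLE) and the generic framework for particle correlations both give each particle the weight $1/g$, which is noisy where $g$ is small and undefined where it vanishes.
We characterize all particle weights that give unbiased $k$-particle correlators. Apart from $1/g$, they are complex.
One explicit weight is exact at all orders and replaces the harmonic mean of $g$ by its geometric mean in the variance.
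For weak flow, this lowers the variance by a factor exponential in $k$.
Other explicit weights correct exactly for any blind arcs of total width below $2\pi/k$, and for a single arc of width $2\pi/k$.
If that arc is wider, no method can determine the correlator for general sources, at any multiplicity.
Lastly, we derive a lower bound on the variance of every unbiased estimator under arbitrary flow fluctuations, and construct an exactly unbiased estimator that attains it as the number of events grows.
The event-averaged MLE retains a bias in that limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Much of what is known about the hydrodynamic behavior of the quark-gluon plasma comes from the azimuthal anisotropy of the emitted hadrons.
It is described by the one-particle distribution~\cite{VZ}
\begin{equation}
F(\phi)\equiv 2\pi f_1(\phi)=1+\sum_{n\ge1}2v_n\cos n(\phi-\Psi_n)=\sum_{n\in\mathbb Z}V_ne^{-in\phi},
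\label{F}
\end{equation}
where $V_n=v_ne^{in\Psi_n}=V_{-n}^*$ changes from event to event.
The harmonics are usually extracted from event planes~\cite{PV} or from multi-particle correlations~\cite{BDO,BSV,GF}.
Ye, Qian, Yue, Hama, and Kodama~\cite{Ye} proposed to fit a truncated form of Eq.~\eqref{F} to each event by maximum likelihood.
Their simulations indicate that the MLE can have a smaller variance than the two-particle estimator and that it copes with detector inefficiency.
The approach was later extended to differential flow, flow factorization, and non-flow~\cite{Ye2,Ye3}.
Its efficiency, however, is a statement about large multiplicity, whereas an experiment accumulates many events whose multiplicity stays finite.

A real detector registers a particle with a probability $g(\phi)\le1$, and there are two established remedies.
The first is to recenter and rescale the Q-vectors or to retain the anisotropic terms of the cumulants~\cite{BDO,BBO,SV,BSV}.
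This applies to detectors with gaps, but it leaves a coupling between different harmonics, which must be neglected or solved for after a truncation.
The second is to give each particle the weight $1/g$.
This is the prescription of the generic framework~\cite{GF}, where it is exact for all correlators, and also of Ref.~\cite{Ye}.
It amplifies the noise from poorly covered regions and fails if any region is blind.

The weight $1/g$ restores the particle distribution for every orientation of the event, which is more than is needed.
As an illustration, divide the azimuth into three equal sectors $s=0,1,2$.
Let sector $0$ be blind and the others perfect, and assign the weight $w=1-\omega^s$, with $\omega=e^{2\pi i/3}$.
Give a pair the product of its two weights, without complex conjugation, and average over rotations of the event by multiples of $120^\circ$.
For a pair emitted into one sector or into two different sectors, one finds respectively
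\begin{equation}
\frac{0+(1-\omega)^2+(1-\omega^2)^2}{3}=1,\qquad
\frac{0+0+(1-\omega)(1-\omega^2)}{3}=1 .
\end{equation}
Since events are randomly oriented, every two-particle harmonic is recovered without bias, although a third of the detector is missing.

The present study develops this observation into a general method and determines its limits.
Several ingredients are known in other settings.
Dividing each tuple by its orientation-averaged acceptance is the idea behind mixed-event corrections and the edge corrections of spatial statistics and cosmology~\cite{OS,SS}.
Such tuple weights do not in general factorize into particle weights, as the Q-vector algorithms require.
Complex tapers have been used to reduce the bias of spectral estimates~\cite{Politis}.
We also borrow Szeg\H{o}'s extremal function~\cite{GS,Duren}, its variant with a missing coefficient~\cite{CMP}, and the locator polynomial of coding theory~\cite{MS}.
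To our knowledge, the exact complex weights, their variance gain, and the sharp threshold for blind regions are new.

In Sec.~\ref{sec2} we define the estimators and characterize the unbiased weights.
Sec.~\ref{sec3} treats inefficient and partly blind detectors.
Sec.~\ref{sec4} gives the efficiency bound at finite multiplicity and an estimator that attains it.
Sec.~\ref{sec5} summarizes the results and their limitations.

\section{Statistical estimators for flow harmonics}\label{sec2}

\subsection{Particle correlations with a nonuniform acceptance}

An integral without a differential denotes the average over all angles involved, and $\tilde h(m)=\int h\,e^{-im\phi}$.
The symbol $\sum'$ runs over ordered tuples of distinct particles.
We write $M^{(k)}=M(M-1)\cdots(M-k+1)$ and $h^{\otimes k}=h(\phi_1)\cdots h(\phi_k)$.

A \emph{source} is a rotation-invariant distribution of emitted events whose $j$-particle densities $\rho_j$ are bounded.
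These are defined by $\langle\sum' h(\phi_{i_1},\dots,\phi_{i_j})\rangle=\int h\rho_j$, and they may include non-flow.
In a \emph{flow source}, one draws a multiplicity $M$ and a uniformly bounded, randomly oriented profile $F$ from an arbitrary distribution, and then emits $M$ particles independently according to $F$.
In that case $\rho_j=\langle M^{(j)}F^{\otimes j}\rangle$.
The series~\eqref{F} is not truncated.

For $k\ge2$ and $\bm n=(n_1,\dots,n_k)$ with $\sum_jn_j=0$, the quantity of interest is
\begin{equation}
C_{\bm n}=\int e^{i\bm n\cdot\bm\phi}\rho_k ,
\end{equation}
which equals $\langle M^{(k)}V_{n_1}\cdots V_{n_k}\rangle$ for a flow source.
The usual event-averaged correlator is $C_{\bm n}/C_{\bm 0}$.

Each particle is detected independently with a known probability $g(\phi)$, so the detected particles have the densities $g^{\otimes j}\rho_j$.
Given complex weights $w_1,\dots,w_k$, one forms from the detected particles
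\begin{equation}
T_{\bm n}={\sum}'\prod_{j=1}^k w_j(\phi_{i_j})e^{in_j\phi_{i_j}}
=\sum_{\mathcal P}\prod_{A\in\mathcal P}(-1)^{|A|-1}(|A|-1)!\,Q_A,
\qquad
Q_A=\sum_i\prod_{j\in A}w_j(\phi_i)e^{in_j\phi_i},
\label{T}
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$.
The second form is the expansion used in the generic framework~\cite{GF}, and its cost is linear in the multiplicity.
With complex weights, the Q-vectors of harmonics $n$ and $-n$ are no longer conjugate and must be filled separately.
Also, $T_{\bm n}$ and $T_{\bm 0}$ must each be summed over events before their ratio is taken.

Let $u_j=gw_j$, assumed integrable, and let $R$ be the average over a common rotation,
\begin{equation}
(Rh)(\phi_1,\dots,\phi_k)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,h(\phi_1+\psi,\dots,\phi_k+\psi).
\end{equation}
Because $e^{i\bm n\cdot\bm\phi}\rho_k$ is rotation invariant,
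\begin{equation}
\E[T_{\bm n}]=\int R\big[u_1(\phi_1)\cdots u_k(\phi_k)\big]\,e^{i\bm n\cdot\bm\phi}\rho_k .
\label{ET}
\end{equation}
We call the weights \emph{exact at order $k$} if $\E[T_{\bm n}]=C_{\bm n}$ for all such $\bm n$ and all sources.
The variance is finite whenever every $\int g|w_j|^2$ is finite, since $\E|T_{\bm n}|^2$ is a finite sum of integrals against bounded densities in which each angle carries at most two weights.

\subsection{The weighted MLE at finite multiplicity}\label{sec2b}

The estimator of Ref.~\cite{Ye} maximizes $\sum_i\log F(\phi_i)/g(\phi_i)$ in each event, and the fitted harmonics are then averaged over events.
Consider the isotropic source $F=1$.
The gradient of this objective at $F=1$ consists of the weighted Q-vectors, which are almost surely nonzero once a particle has been detected.
The fitted $\sum_n\hat v_n^2$ is then strictly positive, while the true value is zero.
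At least one fitted harmonic therefore has a positive bias at every finite multiplicity, and averaging over more events does not reduce it.
We accordingly look for efficient estimators among the unbiased ones.

\subsection{Characterization of the exact weights}

Call a set $S$ of nonzero integers \emph{$k$-admissible} if no $j$ of its elements sum to zero for any $1\le j\le k$, repetitions being allowed.

\medskip\noindent\textbf{Result 1.}
\emph{If $\tilde u_j(0)=1$ for all $j$, and all other frequencies of $u_1,\dots,u_k$ lie in one $k$-admissible set, the weights are exact at order $k$.
Conversely, if a common weight $w=u/g$ is exact at order $k$, then $\tilde u(0)^k=1$ and the nonzero frequencies of $u$ form a $k$-admissible set.}
\medskip

The Fourier coefficient of $R[u_1\cdots u_k]$ at $\bm m$ is $\prod_j\tilde u_j(m_j)$ if $\sum_jm_j=0$, and zero otherwise.
Under the hypothesis of the first statement, only $\bm m=\bm 0$ survives.
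Thus $R[u_1\cdots u_k]=1$ almost everywhere, and Eq.~\eqref{ET} gives exactness.

For the converse we use the following fact about a symmetric integrable function $H$:
\begin{equation}
\int H\,F^{\otimes k}=0\ \text{ for all positive trigonometric polynomials $F$ with $\textstyle\int F=1$}\quad\Longrightarrow\quad H=0 .
\label{polar}
\end{equation}
Indeed, the integral is a homogeneous polynomial in the coefficients of $F$.
It vanishes on an open cone and hence identically.
Its coefficients are positive multiples of the Fourier coefficients of $H$, which must therefore vanish.

Now apply Eq.~\eqref{ET} with $\bm n=\bm 0$ to a source with $M=k$ and a randomly rotated $F$.
Exactness and Eq.~\eqref{polar} give $R[u^{\otimes k}]=1$, and the constant term yields $\tilde u(0)^k=1$.
If $j\le k$ nonzero frequencies of $u$ summed to zero, padding them with zeros would give a nonvanishing coefficient at some $\bm m\ne\bm 0$, a contradiction.
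This proves Result 1.

A real $u$ contains the frequency $-m$ together with $m$.
So, up to a sign, $1/g$ is the only real common weight that is exact, and there is none if the detector has a blind region.
Moreover, if $u$ contains both $m>0$ and $-m'<0$, then $m'$ copies of the first and $m$ copies of the second sum to zero.
Hence a common weight is exact at \emph{all} orders if and only if $\tilde u(0)=1$ and the other frequencies of $u$ have a single sign.

\section{Complex weights and detector inefficiency}\label{sec3}

\subsection{A weight that is exact at all orders}\label{sec3a}

Suppose that $1/g$ is integrable. Define the harmonic and geometric means
\begin{equation}
g_H=\Big(\int\frac1g\Big)^{-1},\qquad g_G=\exp\int\log g ,
\end{equation}
so that $g_H<g_G$ unless $g$ is constant.
With $\ell_m$ the Fourier coefficients of $\log g$, set
\begin{equation}
u_*(\phi)=\exp\sum_{m\ge1}\ell_me^{im\phi}=\sum_{j\ge0}a_je^{ij\phi},\qquad w_*=\frac{u_*}{g}.
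\label{szego}
\end{equation}
This is the normalized outer function of $g$~\cite{GS,Duren}.
It satisfies $|u_*|^2=g/g_G$, and both $u_*$ and $1/u_*$ belong to the Hardy space $H^2$ and have constant term $1$.
The weight $w_*$ has modulus $1/\sqrt{g\,g_G}$, and its phase is half the Hilbert transform of $\log g$.

For the correlator $\langle v_n^{2m}\rangle$, take $k=2m$ and $\bm n=(n,\dots,n,-n,\dots,-n)$ with $n>0$.
We use $w_*$ for the entries $+n$ and $w_*P_n$ for the entries $-n$, where
\begin{equation}
P_n=1-\frac{a_n}{A_{n-1}}\sum_{j=1}^na_{n-j}^*e^{ij\phi},\qquad
A_n=\sum_{j=0}^n|a_j|^2,\qquad
\kappa_n=\int|P_n|^2=\frac{A_n}{A_{n-1}} .
\label{Pn}
\end{equation}
The factor $P_n$ cancels the $n$th coefficient of $u_*$ and so recenters the Q-vector.
Call the resulting estimator $T^*$, and call the one with weights $1/g$ $T^{\rm std}$.

\medskip\noindent\textbf{Result 2.}
\emph{The weight $w_*$ is exact at all orders.
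Among common weights with this property it minimizes $\int g|w|^2$, which equals $1/g_G$ for $w_*$ and $1/g_H$ for $1/g$.
The estimator $\mathrm{Re}\,T^*$ is unbiased for every source.
For isotropic emission, with any multiplicity distribution having $\langle M^{(2m)}\rangle>0$,}
\begin{equation}
\frac{\Var[\mathrm{Re}\,T^*]}{\Var[T^{\rm std}]}\le\kappa_n^m\Big(\frac{g_H}{g_G}\Big)^{2m}\le\Big(\frac{g_H}{g_G}\Big)^{m}.
\label{gain}
\end{equation}

Both $u_*$ and $u_*P_n$ have constant term $1$ and no negative frequencies, so exactness follows from Result 1.
Let $u/g$ be any common weight that is exact at all orders, with $\int|u|^2/g$ finite.
Then $u$ or its conjugate lies in $H^2$, and so $\int\log|u|\ge\log|\tilde u(0)|=0$~\cite{Duren}.
Jensen's inequality gives Szeg\H{o}'s bound
\begin{equation}
\int\frac{|u|^2}{g}\ge\exp\int\big(\log|u|^2-\log g\big)\ge\frac1{g_G},
\end{equation}
which $u_*$ attains.

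To obtain Eq.~\eqref{gain}, associate with each emitted particle the variables $X_+=w_*e^{in\phi}$ and $X_-=w_*P_ne^{-in\phi}$, both set to zero if the particle is lost.
For isotropic emission they are independent between particles, and
\begin{equation}
\E X_\pm=0,\qquad \E|X_+|^2=\frac1{g_G},\qquad \E|X_-|^2=\frac{\kappa_n}{g_G},\qquad
\E[X_+X_-^*]=\frac1{g_G}\int e^{2in\phi}P_n^*=0 .
\end{equation}
The last equality holds because $P_n$ has degree at most $n$.
Since the means vanish, two tuples contribute to $\E|T^*|^2$ only if they consist of the same particles.
They must also agree on which particles occupy the entries $+n$.
Therefore
\begin{equation}
\Var[\mathrm{Re}\,T^*]\le\E|T^*|^2=\langle M^{(2m)}\rangle\,(m!)^2\,\kappa_n^m\,g_G^{-2m}.
\end{equation}
For the weight $1/g$ the means also vanish, the diagonal moments are $1/g_H$, and the mixed moment is $\eta=\int e^{2in\phi}/g$.
Counting the pairings that exchange $j$ entries of each sign gives
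\begin{equation}
\Var[T^{\rm std}]=\langle M^{(2m)}\rangle\,(m!)^2\sum_{j=0}^m\binom mj^2|\eta|^{2j}g_H^{-2(m-j)}
\ge\langle M^{(2m)}\rangle\,(m!)^2\,g_H^{-2m}.
\end{equation}
This proves the first inequality in Eq.~\eqref{gain}.

For the second, write $1/u_*=\sum_{j\ge0}b_je^{ij\phi}$.
The $n$th coefficient of $u_*\cdot(1/u_*)$ vanishes, so $a_n=-\sum_{j=1}^nb_ja_{n-j}$.
By the Cauchy-Schwarz inequality,
\begin{equation}
\kappa_n=1+\frac{|a_n|^2}{A_{n-1}}\le\sum_{j=0}^n|b_j|^2\le\int|u_*|^{-2}=\frac{g_G}{g_H},
\end{equation}
which completes the proof.

For a fixed multiplicity distribution, both variances are continuous in the densities $\rho_j$.
The improvement therefore persists for sufficiently weak flow, the regime in which finite-multiplicity noise dominates.
One may also truncate the exponent in Eq.~\eqref{szego}: by Result 1 this affects the variance but introduces no bias.

As an example, let $g=\epsilon$ on one sixth of the circle and $g=1$ elsewhere.
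The case $\epsilon=1/2$ is the test acceptance of Refs.~\cite{GF,Ye}.
Centering the dip at $\phi=0$, one has
\begin{equation}
g_G=\epsilon^{1/6},\qquad \frac1{g_H}=\frac{5+1/\epsilon}{6},\qquad
a_1=\frac{\log\epsilon}{2\pi},\qquad a_2=\frac{\sqrt3}{2}a_1+\frac{a_1^2}{2}.
\end{equation}
Table~\ref{tab} lists the values that Eq.~\eqref{gain} then gives for elliptic flow.

\begin{table}[h]
\caption{Lower bounds on $\Var[T^{\rm std}]/\Var[\mathrm{Re}\,T^*]$ for $n=2$ and isotropic emission, from the first inequality in Eq.~\eqref{gain}.}\label{tab}
\begin{tabular}{cccc}
\hline\hline
$\epsilon$ & ~~$k=2$~~ & ~~$k=4$~~ & ~~$k=8$~~\\
\hline
$1/2$ & 1.07 & 1.14 & 1.31\\
$1/10$ & 2.7 & 7.5 & 57\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Exact weights for a detector with blind regions}\label{sec3b}

Now let $g$ vanish on a set $B$ consisting of finitely many open arcs with disjoint closures and total width $|B|$.
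Elsewhere, let $g$ be bounded below by a positive constant.
We need a function $u$ that satisfies Result 1 and vanishes on $B$. The weight is then $u/g$ outside $B$.

\medskip\noindent\textbf{Result 3.}
\emph{If $|B|<2\pi/k$, there is a bounded weight that is exact at all orders up to $k$, however the arcs are arranged.
If $B$ is a single arc of width $2\pi/k$, there is still such an exact weight. It is unbounded, but the variance is finite for $k\ge3$.}
\medskip

Divide the circle into $p$ equal sectors labeled by $s(\phi)=0,\dots,p-1$, and let $\omega=e^{2\pi i/p}$.
If $B$ has $c$ arcs, the number $r$ of sectors that meet $B$ is at most $p|B|/2\pi+2c$.
For $|B|<2\pi/k$ we can therefore choose $p$ with $kr<p$.
With $s_1,\dots,s_r$ the labels of those sectors, put
\begin{equation}
u(\phi)=\prod_{l=1}^r\big(1-\omega^{s(\phi)-s_l}\big)=1+\sum_{j=1}^rc_j\,\omega^{js(\phi)} .
\label{locator}
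\end{equation}
This function is bounded and vanishes on $B$.
A rotation by $2\pi/p$ multiplies $\omega^{js(\phi)}$ by $\omega^j$, so all frequencies of that term are congruent to $j$ modulo $p$.
A sum of at most $k$ such frequencies is congruent to an integer between $1$ and $kr<p$, and cannot vanish.
Result 1 now gives the first statement.

The product~\eqref{locator} can be large, but there is often a better choice.
If only the sector $s=0$ is blind and $p>k$, the same argument applies to
\begin{equation}
u=1-\frac1q\sum_{j=1}^q\omega^{js(\phi)},\qquad q=\Big\lfloor\frac{p-1}{k}\Big\rfloor,\qquad \int|u|^2=1+\frac1q .
\end{equation}
For one dead sector out of eighteen and $k=4$, this gives $\int|u|^2=5/4$.

For the second statement, let $B=(-\pi/k,\pi/k)$ and define, with principal branches,
\begin{equation}
u(\phi)=\big(1+e^{-ik\phi}\big)^{-1/k}-e^{i\phi}\big(1+e^{ik\phi}\big)^{-1/k}.
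\label{critical}
\end{equation}
Write $\phi=2\pi s/k+x$ with $|x|<\pi/k$.
Since $1+e^{\pm ik\phi}=2\cos(kx/2)\,e^{\pm ikx/2}$, we have
\begin{equation}
u(\phi)=\big(1-e^{2\pi is/k}\big)\,e^{ix/2}\,\big[2\cos(kx/2)\big]^{-1/k}.
\end{equation}
Thus $u$ vanishes on $B$.
It is integrable for $k\ge2$ and square integrable for $k\ge3$.

The binomial series in Eq.~\eqref{critical} show that $\tilde u(0)=1$ and that the other frequencies lie in
\begin{equation}
\{-k,-2k,\dots\}\cup\{1,\,1+k,\,1+2k,\dots\}.
\end{equation}
If at most $k$ of these sum to zero, the number taken from the second family is a multiple of $k$, and hence is $0$ or $k$.
In the first case all terms are negative, and in the second all are positive.
Neither sum is zero, so the set is $k$-admissible and Result 3 follows.

\subsection{Blind regions that no estimator can correct}\label{sec3c}

The value $2\pi/k$ turns out to be a limit for all methods.

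\medskip\noindent\textbf{Result 4.}
\emph{Let all $n_j$ be nonzero.
The distribution of the detected events determines $C_{\bm n}$ for all sources if and only if no $k$ rotated copies of $B$ cover the circle.
If they do cover it, then for any multiplicity distribution with $\langle M^{(k)}\rangle>0$ there are two flow sources that give identically distributed detected events but different $\mathrm{Re}\,C_{\bm n}/C_{\bm 0}$.}
\medskip

Suppose first that no $k$ copies cover the circle.
The rotation average of the detected $k$-particle density is $G_k\rho_k$, where
\begin{equation}
G_k=R[g^{\otimes k}].
\label{G}
\end{equation}
If $G_k(\bm x)=0$, the copies $B-x_j$ leave only isolated points uncovered.
By assumption there is at least one such point, and there the endpoints of two different copies meet.
This confines $\bm x$ to a set of measure zero.
So $G_k>0$ almost everywhere, and $\rho_k$ is determined.

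Suppose next that the copies $B-x_j$ cover the circle.
By compactness, there is a $\delta>0$ such that, for each $\psi$, one of the intervals of half-width $\delta$ around the points $x_j+\psi$ lies in $B$.
With a smaller $\delta$, this remains true in a neighborhood of $\bm x$.
Consider the sum over permutations
\begin{equation}
W(\bm x)=\sum_{\tau}\exp\Big(i\sum_jn_jx_{\tau(j)}\Big).
\end{equation}
Its real part is a trigonometric polynomial equal to $k!$ at the origin, so it cannot vanish on an open set.
We may therefore assume $\mathrm{Re}\,W(\bm x)\ne0$.

Let $\beta\ge0$ be a smooth even bump supported in $(-\delta,\delta)$, narrow enough that $\tilde\beta(n_j)>0$ for all $j$.
Put $b=-\beta''$, so that $\int b=0$ and $\tilde b(n_j)>0$.
Take any smooth positive profile $F_0$ and, for small $\varepsilon>0$, define
\begin{equation}
F(\phi)=F_0(\phi-\psi)+\varepsilon\sum_{j=1}^k\sigma_j\,b(\phi-x_j-\psi).
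\label{bumps}
\end{equation}
Here $\psi$ is uniform, and $M$ is independent of $F$.
The signs $\sigma_j=\pm1$ are uniform subject to $\prod_j\sigma_j=+1$ for the first source and $\prod_j\sigma_j=-1$ for the second.
This is the familiar construction of signs of which any $k-1$ are independent.

Given $M$ and $F$, the distribution of the detected event depends on $F$ only through $gF$.
For each $\psi$, one bump is hidden in $B$.
Reversing its sign leaves $gF$ unchanged and maps one distribution of signs onto the other.
The detected events are thus identically distributed.

On the other hand, writing $V_n^0$ for the harmonics of $F_0$,
\begin{equation}
V_n=e^{in\psi}\Big[V_n^{0}+\varepsilon\,\tilde b(n)\sum_j\sigma_je^{inx_j}\Big].
\end{equation}
In the product $V_{n_1}\cdots V_{n_k}$, only the monomial $\sigma_1\cdots\sigma_k$ has different means in the two sources.
The correlators therefore differ by
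\begin{equation}
\Delta\big(C_{\bm n}/C_{\bm 0}\big)=2\varepsilon^k\,W(\bm x)\prod_j\tilde b(n_j),
\label{delta}
\end{equation}
whose real part is nonzero. This proves Result 4.

All correlators of lower order agree in the two sources, so the $k$th cumulant is undetermined as well.
For a single arc, equally spaced copies cover the circle precisely when $|B|>2\pi/k$.
The widest tolerable gap for the 2-, 4-, 6-, and 8-particle cumulants is thus $180^\circ$, $90^\circ$, $60^\circ$, and $45^\circ$, and Result 3 reaches each of these values.

A fit truncated at the harmonic $K$, such as the MLE, may appear to evade this limit, because a trigonometric polynomial is fixed by its values on any arc.
The same construction shows the price.
Take $F_0=1$ and
\begin{equation}
b=-\frac{1}{K^2}\frac{d^2}{d\phi^2}\cos^{2K}\frac\phi2,\qquad
|b|\le\cos^{2K-2}\frac\phi2,\qquad
\tilde b(n)=\frac{n^2}{4^KK^2}\binom{2K}{K+n}.
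\end{equation}
For any fixed $\varepsilon<1/k$, the profiles~\eqref{bumps} are positive and have degree $K$.
Since $\tilde b(n)\sim n^2K^{-5/2}/\sqrt\pi$, the difference~\eqref{delta} is of order $K^{-5k/2}$.
Reversing the hidden sign changes $gF$ by at most $2\varepsilon\cos^{2K-2}(\delta/2)$.
This also bounds the change, in total variation, of the distribution of the outcome for one emitted particle.
Samples of $N$ events from the two sources therefore differ in total variation by at most $2\varepsilon N\langle M\rangle\cos^{2K-2}(\delta/2)$.
Beyond the threshold, resolving a difference that is only polynomially small in $K$ requires exponentially many particles.

\section{An efficient estimator at finite multiplicity}\label{sec4}

For strong flow, a complex weight also adds noise that depends on the orientation of the event, and $1/g$ may do better.
We now find the optimum for arbitrary flow, among all unbiased estimators.
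The argument applies standard tools, namely the projection onto unbiased estimators of zero~\cite{LS}, Hoeffding's projection~\cite{Hoeffding}, and sample splitting~\cite{Schick}.

Consider the class of all flow sources with $M\le M_0$.
For the true source $P$, assume that $F\ge c>0$ and that one of the following holds:
the value $M=M_0$ has positive probability and $\int g<1$, or every multiplicity $0,\dots,M_0$ has positive probability.
Let $\theta$ be a real linear combination of the real and imaginary parts of the $C_{\bm n}$.
Let $T$ be a real one-event statistic that is unbiased for $\theta$ throughout the class and has finite variance.
Results 2 and 3 supply such statistics.

For a function $a$ of $j$ angles, $1\le j\le M_0$, define
\begin{equation}
\Pi_ja=\frac{R[g^{\otimes j}a]}{G_j},\qquad Z[a]={\sum}'(a-\Pi_ja)(\phi_{i_1},\dots,\phi_{i_j}),
\label{Z}
\end{equation}
with $\Pi_ja=0$ where $G_j=0$.
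The map $\Pi_j$ is the orthogonal projection of $L^2(g^{\otimes j})$ onto the rotation-invariant functions, and it does not increase $\sup|a|$.
Since $R[g^{\otimes j}(a-\Pi_ja)]=0$, the statistic $Z[a]$ has zero mean for every source.

Let $Z_1,Z_2,\dots$ enumerate these statistics for $a=\cos(\bm m\cdot\bm\phi)$ and $a=\sin(\bm m\cdot\bm\phi)$, rescaled so that $|Z_l|\le1$.
Let $Z_*$ be the projection of $T$ onto their closed span in $L^2(P)$, and put
\begin{equation}
\sigma^2=\Var_P[T-Z_*].
\end{equation}

The estimator is built from $N$ independent events as follows.
Split them into two halves and set $L=\lfloor N^{1/8}\rfloor$.
On each half, find coefficients $\hat\beta_1,\dots,\hat\beta_L$ that minimize the sample mean of
\begin{equation}
(\beta\cdot Z)^2-2T\,\beta\cdot Z,\qquad\text{subject to }\sum_{l=1}^L|\beta_l|\le L .
\label{crit}
\end{equation}
Then let $\hat\theta$ be the average of $T-\hat\beta\cdot Z$ over all events, each event using the coefficients from the other half.

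\medskip\noindent\textbf{Result 5.}
\emph{Every estimator from $N$ events that is unbiased throughout the class has variance at least $\sigma^2/N$ at $P$.
The estimator $\hat\theta$ is exactly unbiased for every $N\ge2$, and $N\,\Var_P[\hat\theta]\to\sigma^2$ as $N\to\infty$ at fixed $M_0$.}
\medskip

We first show that any one-event statistic $Y\in L^2(P)$ with zero mean throughout the class lies in the closed span of the $Z_l$.
The probability density for detecting exactly $j$ particles at given angles is
\begin{equation}
\Big\langle\binom Mj\,(gF)^{\otimes j}\Big[\int(1-g)F\Big]^{M-j}\Big\rangle .
\end{equation}
For any source in the class, this is at most a constant times $g^{\otimes j}$.
For $P$, it is also at least a positive constant times $g^{\otimes j}$.
Hence every source in the class gives a bounded likelihood ratio with respect to $P$.
Also, the squared $L^2(P)$ norm is equivalent to $\sum_j\int g^{\otimes j}Y_j^2$, where $Y_j$ is the restriction of $Y$ to events with $j$ detected particles.

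For a detected set of angles $X$, inclusion and exclusion give
\begin{equation}
Y(X)=\sum_{A\subseteq X}y(A),\qquad y(A)=\sum_{A'\subseteq A}(-1)^{|A|-|A'|}Y(A'),
\end{equation}
and both transformations are bounded in this norm.
The mean of $Y$ is $\sum_j\frac1{j!}\int R[g^{\otimes j}y_j]\rho_j$.
Take in turn $M=0,1,\dots,M_0$, with a randomly rotated $F$.
Induction and Eq.~\eqref{polar} give $y_0=0$ and $\Pi_jy_j=0$ for all $j\ge1$.
If trigonometric polynomials $a$ converge to $y_j$ in $L^2(g^{\otimes j})$, then so do the functions $a-\Pi_ja$.
This proves the claim.
In particular, every unbiased one-event statistic has variance at least $\sigma^2$.

Next, let $\check\theta$ be any unbiased estimator from $N$ events with finite variance.
Symmetrizing it over the events does not increase the variance, so we may take it to be symmetric.
Let $U$ be its conditional mean under $P$, given the first event.
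For another source $P'$, the mixture $(1-t)P+tP'$ belongs to the class.
The mean of $\check\theta$ under this mixture is a polynomial in $t$, and it equals $(1-t)\theta(P)+t\theta(P')$.
Comparing the linear terms gives
\begin{equation}
N\big(\E_{P'}[U]-\theta(P)\big)=\theta(P')-\theta(P).
\end{equation}
So $NU-(N-1)\theta(P)$ is an unbiased one-event statistic, and $N^2\Var_P[U]\ge\sigma^2$.
Projecting $\check\theta$ onto sums of functions of single events gives $\Var_P[\check\theta]\ge N\Var_P[U]\ge\sigma^2/N$.

Finally, $\hat\theta$ is unbiased because the coefficients applied to each event are bounded and independent of that event.
The expectation of the criterion~\eqref{crit} is $\|\beta\cdot Z-Z_*\|^2-\|Z_*\|^2$, with norms in $L^2(P)$.
On a half containing $N'$ events, the sample means of $Z_lZ_{l'}$ and $TZ_l$ have variances at most $1/N'$ and $\|T\|^2/N'$.
Bounding the largest deviation by the root of the sum of squares, the expected supremum over $\beta$ of the sampling error of the criterion is at most
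\begin{equation}
\frac{L^3+2L^{3/2}\|T\|}{\sqrt{N'}}\longrightarrow0 .
\end{equation}
The allowed combinations $\beta\cdot Z$ exhaust the span of the $Z_l$ as $L$ grows.
Hence $\E\|\hat\beta\cdot Z-Z_*\|^2\to0$.
The estimator $\hat\theta$ differs from the sample mean of $T-Z_*$ by one term from each half.
Given the other half, each term is a sum of independent variables of zero mean, so its second moment is $o(1/N)$.
This proves Result 5.

The event average of a statistic converges to $\theta$ for all sources only if that statistic is unbiased.
Thus neither the generic framework nor any event-by-event MLE corrected to be unbiased throughout the class can have a variance below $\sigma^2/N$.
By Result 2, the generic framework lies strictly above this bound for $\langle v_n^{2m}\rangle$ at weak flow whenever $g$ is not constant.

For a perfect detector, the unweighted $T_{\bm n}$ is rotation invariant and each $Z_l$ has zero rotation average, so $Z_*=0$.
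The ordinary correlator is then already optimal.
Any variance advantage of the MLE in that case must come from its bias or from the assumption that the omitted harmonics vanish.

\section{Concluding remarks}\label{sec5}

We have shown that the random orientation of the events permits many exact acceptance corrections besides $1/g$, and we have characterized them.
They use the existing Q-vector algorithms and remain unbiased under arbitrary flow fluctuations and non-flow, without truncating the harmonics.
For an inefficient detector, they lower the weak-flow variance by a factor exponential in the order of the correlator.
For a partly blind detector, where the weighted MLE and the generic framework have no valid weight, they are exact up to the sharp width $2\pi/k$.
Subtracting fitted statistics of zero mean then gives an unbiased estimator that attains the efficiency bound at finite multiplicity.

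Some limitations should be kept in mind.
We assumed that particles are detected independently, that the event selection does not favor an orientation, and that $g$ is known.
The uncertainty from measuring $g$ was not included.
The explicit gain~\eqref{gain} refers to isotropic emission, and the weights for wide blind regions were not optimized for variance.
The estimator of Sec.~\ref{sec4} is efficient only as $N\to\infty$, and its general tuple sums are expensive.
A cheap substitute is the best linear combination of $\mathrm{Re}\,T^*$ and $T^{\rm std}$, which is no worse than either.
Non-polynomial averages such as $\langle v_2v_3\rangle$ were not treated.
All results here are analytic, and their performance in a realistic detector simulation remains to be examined.

\end{document}
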